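\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{lemm}{Lemma}
\newtheorem{theo}{Theorem}
\newcommand{\R}{\mathbb{R}}
\newcommand{\V}{{\cal V}}
\newcommand{\I}{{\cal I}}
\newcommand{\Ch}{{\cal C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\<}{\langle}
\renewcommand{\>}{\rangle}
\title{On the high-dimensional Blaschke-Lebesgue problem with the symmetries of a simplex}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\centerline{\textbf{Abstract}}

\smallskip

{\small Danzer conjectured that the bodies of least volume among those of a given constant width in $\R^n$ have the symmetries of a regular simplex. We determine the least volume in this class up to a power of $\log n$. Relative to the ball of the same width, it lies between $(\log 3n)^{-C}r_0^n$ and $Cr_0^n$, where $r_0=0.8907\ldots$ is an explicit algebraic number. The small bodies found by Arman, Bondarenko, Nazarov, Prymak and Radchenko are therefore almost optimal among bodies with their symmetries. The lower bound extends to other reflection groups and, up to a polynomial factor, to all intrinsic volumes.}

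\medskip

\centerline{\small \em 2020 MSC: 52A40, 52A20, 52A23\em}

\section*{Introduction}

A convex body $B\subset\R^n$ has \emph{constant width} if all the slabs circumscribed about it are equally thick. Write $\I(B)$ for its volume divided by that of a ball of the same width. The \emph{Blaschke-Lebesgue problem} asks how small $\I(B)$ can be. In the plane the answer is given by the Reuleaux triangle. In dimension three, Bonnesen and Fenchel proposed the Meissner bodies; see \cite{AG} for a necessary condition on minimizers and \cite{Ni}, \cite{Ji} for recent lower bounds.

\medskip

For large $n$, Schramm \cite{Sc} proved that
$$\I(B)\geq\Big(\sqrt{3+\tfrac{2}{n+1}}-1\Big)^n>0.732^n$$
and asked whether $\I(B)$ can be exponentially small. Arman, Bondarenko, Nazarov, Prymak and Radchenko \cite{ABNPR} showed that it can. Their example is
$$M_n:=\big\{y\in\R^n:\ |y_+|^2+(|y_-|+\sqrt2)^2\leq4\big\},$$
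where $y_+$ and $y_-$ are the coordinatewise positive and negative parts of $y$. The projection $U_n$ of $M_{n+1}$ along $(1,\dots,1)$, studied in \cite{ABPR}, has constant width and the symmetries of a regular simplex. For both families, $\I^{1/n}$ tends to
$$r_0:=(1+\theta_0)\sqrt{\theta_0}=0.8907\ldots,$$
where $\theta_0=0.4030\ldots$ is the root in $(0,1)$ of $2(1-\theta)^2(1+\theta)=1$.

\medskip

Danzer conjectured that minimizers have the symmetries of a regular simplex (see \cite{GS}, \cite{ABPR}). Anciaux and Guilfoyle \cite{AG} mention the same expectation in dimension three, where it conflicts with the conjecture of Bonnesen and Fenchel. For large $n$ we know of no published lower bound in this class which improves on the base $\sqrt3-1$. We prove that the correct base is $r_0$. Throughout, $C$ and $c$ denote positive absolute constants, which may change from line to line.

\bigskip

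\noindent\textbf{Main Theorem:} \emph{Let $n\geq2$ and let $B\subset\R^n$ be a body of constant width with the symmetries of a regular simplex. Then
$$\I(B)\geq(\log3n)^{-C}\,r_0^n,\qquad\mbox{while}\qquad \I(U_n)\leq C\,r_0^n.$$
More generally, if a body $B$ of constant width is invariant under a finite reflection group for which $\R^n$ is a sum of $k$ irreducible subspaces, then}
$$\I(B)\geq\Big(\log\frac{3n}{k}\Big)^{-Ck}r_0^n.$$

\bigskip

In particular, no sequence of such bodies with $k=o(n)$ has a smaller exponential rate than $r_0$. The proof also applies to the parallel bodies of $B$, and this controls all the intrinsic volumes $V_j$, the area of the boundary among them:

\bigskip

\noindent\textbf{Corollary:} \emph{Let $B\subset\R^n$ have constant width $2$. Suppose that $B$ has the symmetries of a regular simplex, or is invariant under permutations of the coordinates. Then}
$$V_j(B)\geq c\,n^{-2}\,V_j(M_n),\qquad 1\leq j\leq n.$$

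\bigskip

If Danzer's conjecture holds for large $n$, or even if imposing the symmetry costs only a factor $e^{o(n)}$, then $r_0$ is the exact rate in the Blaschke-Lebesgue problem. We do not prove this. Our argument needs the symmetry, and the rate for arbitrary bodies is not determined here.

\medskip

As in \cite{Sc}, we start from the fact that a point belongs to a body $B$ of constant width $2$ as soon as it is within distance $2$ of every point of $B$. When $B$ is invariant under permutations, its volume is governed by the largest product of the gaps between consecutive sorted coordinates of one of its points. Pair each gap with the gap in the same position from the other end. The key step (Theorem~\ref{bal}) shows that any sorted point of $M_n$ can be moved into $B$ by bringing the two gaps of each pair closer together and adding a constant. This can only increase the product of the gaps. The step combines the minimax theorem with a discrete form of the classical inequality $|\nabla|\Psi||\leq|\nabla\Psi|$. It also gives a second order estimate around the new point, which is why only a power of $\log n$ is lost.

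\section{The geometry of symmetric constant width bodies}

Let $D$ be the unit ball of $\R^n$, let $\V$ denote volume, and put $\kappa_n=\V(D)$. We take the width of $B$ to be $2$, so that its support function satisfies $s(u)+s(-u)=2$ on the unit sphere and $\I(B)=\V(B)/\kappa_n$. By Jung's theorem, $B$ lies in a ball of radius $\sqrt2$. It therefore contains a ball of radius $2-\sqrt2>1/2$.

Set $R(v):=\max_{x\in B}|v-x|$, a convex function of $v$. Using a point $x\in B$ with $\<x,u\>=s(u)-2$, we get $\<v,u\>\leq s(u)-2+R(v)$ for every unit vector $u$. Hence, for $t\geq0$,
\begin{equation}\label{far}
R(v)\leq2+t\quad\Longrightarrow\quad v\in B+tD.
\end{equation}

For $0<\theta<1$, $t\geq0$ and $\rho:=2+t$, define
$$G_\theta(y):=|y_+|^2+\theta^{-2}|y_-|^2,\qquad
\varphi_t(\theta):=\Big(\frac{1+\theta}2\Big)^2\Big(\rho^2-\frac2{1-\theta^2}\Big).$$
We have $\varphi_t'(\theta)=\frac12(1+\theta)\rho^2-(1-\theta)^{-2}$, and $(1-\theta)^2(1+\theta)$ has negative derivative on $(0,1)$. So $\varphi_t$ has a unique maximum, which is nondegenerate. It is attained at the root $\theta(t)$ of $(1-\theta)^2(1+\theta)=2/\rho^2$. We denote the maximal value by $r(t)^2$. Then
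\begin{equation}\label{rt}
\theta(t)\geq\theta_0,\qquad r(t)=\frac\rho2\,(1+\theta(t))\sqrt{\theta(t)}\in\Big[\frac{2\rho}5,\rho\Big],\qquad r(0)=r_0.
\end{equation}
The first theorem sharpens the subexponential factor in the estimates of \cite{ABNPR} and \cite{ABPR}, and extends them to parallel bodies.

\begin{theo}\label{up}
The bodies $M_n$ and $U_n$ have constant width $2$, and satisfy $\I(M_n)\leq Cr_0^n$ and $\I(U_n)\leq Cr_0^n$. Moreover, for all $t\geq0$,
$$\V(M_n+tD)\leq C\sqrt n\,\log(3n)\;r(t)^n\kappa_n.$$
\end{theo}

Now split the coordinates into $k$ blocks of sizes $N_1,\dots,N_k$. Let $\Gamma$ be the group of permutations of the coordinates which preserve each block. The \emph{chamber} $\Ch$ is the set of vectors which are nondecreasing in each block. It is a fundamental domain for $\Gamma$.

In a block of size $N$ we number the coordinates from $1$ to $N$ and define the \emph{gaps} of a vector $v$ by
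$$d_i(v):=v_{i+1}-v_i,\qquad1\leq i\leq N-1.$$
We put $i^*:=N-i$. The block is omitted from the notation, and sums or products over $i$ with no stated range run over all $m:=n-k$ gaps.

Let $F$ be the $k$-dimensional space of vectors which are constant on each block. Let $\omega_i$ be the projection onto $F^\perp$ of the indicator vector of the last $N-i$ coordinates of the block. If $v^F$ denotes the projection of $v$ onto $F$, then
\begin{equation}\label{coord}
v=v^F+\sum_id_i(v)\,\omega_i,\qquad|\omega_i|^2=\frac{i\,i^*}N.
\end{equation}
Within a block, passing from the coordinates to the mean and the gaps preserves Lebesgue measure, and $\sqrt N$ times the mean is an orthonormal coordinate on $F$. So the map $(v^F,(d_i))\mapsto v$ has Jacobian $\prod_jN_j^{-1/2}$.

\medskip

The second theorem provides a point whose gaps have a large product.

\begin{theo}\label{point}
Let $t\geq0$, $\theta=\theta(t)$ and $r=r(t)$. There is a point $y\in\Ch$ such that
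\begin{equation}\label{y1}
G_\theta(y)+\frac2{1-\theta^2}\leq\rho^2
\end{equation}
and, in each block of size $N$,
\begin{equation}\label{y2}
\prod_{i=1}^{N-1}d_i(y)\geq c\,\Big(\frac r{\sqrt n}\Big)^{N-1}\frac{(2\pi e)^{N/2}}{N^N},
\end{equation}
\begin{equation}\label{y3}
\sum_{i=1}^{N-1}d_i(y)^2|\omega_i|^2\leq C\,\frac{r^2}n\,\log\log(3N).
\end{equation}
\end{theo}

Neither theorem involves the body $B$. We prove them in Sections~\ref{sup} and~\ref{spoint}.

\section{The Blaschke-Lebesgue problem in a chamber}

Let $v^*$ be obtained from $v$ by reversing the order of the coordinates in each block. This reversal belongs to $\Gamma$. The \emph{odd part} $v^o:=(v-v^*)/2$ and the \emph{even part} $v^e:=(v+v^*)/2$ lie in orthogonal subspaces, and
$$d_i(v^o)=\frac{d_i(v)+d_{i^*}(v)}2,\qquad d_i(v^e)=\frac{d_i(v)-d_{i^*}(v)}2.$$
Thus $v\in\Ch$ if and only if $|d_i(v^e)|\leq d_i(v^o)$ for all $i$. Also, a vector $f$ is even if and only if $d_{i^*}(f)=-d_i(f)$ for all $i$.

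Given $y\in\Ch$, we call $q$ a \emph{balancing} of $y$ if
$$q^o=y^o\qquad\mbox{and}\qquad|d_i(q^e)|\leq|d_i(y^e)|\quad\mbox{for all }i.$$
The balancings of $y$ form a closed convex set $Q(y)\subset\Ch$, invariant under translation by $F$. The gaps $d_i(q)$ and $d_{i^*}(q)$ have the same sum as the corresponding gaps of $y$, and are no further apart. Since $|\omega_i|=|\omega_{i^*}|$, it follows that
\begin{equation}\label{gaps}
\prod_id_i(q)\geq\prod_id_i(y),\qquad\sum_id_i(q)^2|\omega_i|^2\leq\sum_id_i(y)^2|\omega_i|^2.
\end{equation}

\begin{lemm}\label{fold}
Let $y,z\in\Ch$ and put $\hat z:=-(z-z^*)_-$. Then $|\hat z|^2=\frac12|z-z^*|^2$ and
$$\min_{q\in Q(y)}|q+z|\leq|y+\hat z|.$$
\end{lemm}

\noindent\textit{Proof.} In each block, $z^o$ is nonpositive on the first half and nonnegative on the second. So $\hat z$ equals $2z^o$ on the first half and vanishes on the second. This gives the formula for $|\hat z|$, and also
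$$\hat z^o=z^o,\qquad d_i(\hat z^e)=\varepsilon_i\,d_i(z^o),\qquad\mbox{where }\varepsilon_i:=\operatorname{sign}(N-2i).$$

Let $q$ attain the minimum and put $\psi:=q^e+z^e$. The vectors $q+z$ and $y+\hat z$ have the same odd part, so we must show that $|\psi|\leq|y^e+\hat z^e|$.

Since $Q(y)$ is invariant under $F$, we have $\psi\perp F$. In each block put $\Psi_i:=\sum_{j>i}\psi_j$ for $0\leq i\leq N$. Then $\Psi_0=\Psi_N=0$, and summation by parts gives
$$\<\psi,v\>=\sum_i\Psi_i\,d_i(v)\qquad\mbox{for all }v.$$
As $\psi$ is even, $\Psi_{i^*}=-\Psi_i$. In particular $\Psi_i=0$ when $\varepsilon_i=0$.

Choose a vector $f$ with $d_i(f)=-\operatorname{sign}(\Psi_i)\,|d_i(y^e)|$. It is even, and $y^o+f\in Q(y)$. The minimality of $q$ implies $\<\psi,q^e\>\leq\<\psi,f\>$. Using $|d_i(z^e)|\leq d_i(z^o)$, we obtain
\begin{equation}\label{psi}
|\psi|^2\leq\<\psi,f+z^e\>\leq\sum_i|\Psi_i|\,\big(d_i(z^o)-|d_i(y^e)|\big).
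\end{equation}

Now set $\hat\Psi_i:=\varepsilon_i|\Psi_i|$ and $\hat\psi_j:=\hat\Psi_{j-1}-\hat\Psi_j$. We claim that $|\hat\psi_j|\leq|\psi_j|$ for each $j$. There are three cases.
\begin{itemize}
\item If $\varepsilon_{j-1}=\varepsilon_j$, this is the triangle inequality.
\item If one of $\varepsilon_{j-1},\varepsilon_j$ vanishes, so does the corresponding value of $\Psi$, and equality holds.
\item Otherwise $j-1=j^*$, and both sides equal $2|\Psi_j|$.
\end{itemize}
The right-hand side of (\ref{psi}) is therefore at most
$$\sum_i\hat\Psi_i\,d_i(y^e+\hat z^e)=\<\hat\psi,y^e+\hat z^e\>\leq|\psi|\,|y^e+\hat z^e|,$$
and the lemma follows.

\bigskip

The next theorem is the point where symmetry and width are used together.

\begin{theo}\label{bal}
Let $B$ be a $\Gamma$-invariant body of constant width $2$. Let $0<\theta<1$ and $y\in\Ch$. Then there are a balancing $q$ of $y$ and a vector $p\in\R^n$ such that, for all $v\in\Ch$,
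$$R(v)^2\leq G_\theta(y)+\frac2{1-\theta^2}+\<p,v-q\>+\theta^{-2}|v-q|^2.$$
\end{theo}

\noindent\textit{Proof.} Put $\lambda:=\theta^2/(1-\theta^2)$, so that $1+1/\lambda=\theta^{-2}$ and
$$A:=G_\theta(y)+\frac2{1-\theta^2}=|y|^2+\frac{|y_-|^2}\lambda+2(1+\lambda).$$
Let $Z:=(-B)\cap\Ch$. By the rearrangement inequality and the invariance of $B$,
\begin{equation}\label{sort}
R(v)=\max_{z\in Z}|v+z|\qquad\mbox{for }v\in\Ch.
\end{equation}

Let $\mu$ be a probability measure on $Z$, with mean $\bar z$ and variance $W=\int|z-\bar z|^2d\mu$. For $q\in Q(y)$, define
\begin{align*}
\Phi(q,\mu)&:=|q+\bar z|^2+(1+\lambda)W\\
&\phantom{:}=|q|^2+2\<q,\bar z\>+(1+\lambda)\int|z|^2d\mu-\lambda|\bar z|^2.
\end{align*}
This depends on $\mu$ only through the pair $(\bar z,\int|z|^2d\mu)$, which ranges over a compact convex subset of $\R^{n+1}$. It is a continuous concave function of that pair. It is convex in $q$, and tends to infinity with $|q|$, uniformly in $\mu$. By the minimax theorem, $\Phi$ has a saddle point, which we denote by $(q,\mu)$ from now on.

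We first bound the saddle value. If $z,z'\in Z$, then $z$ and $(z')^*$ both lie in $-B$, so $|z-(z')^*|^2\leq4$. Integrating against $\mu\otimes\mu$ gives
$$|\bar z-\bar z^*|^2+2W\leq4.$$
Apply Lemma~\ref{fold} to $y$ and $\bar z$. The resulting vector $\hat z$ has nonpositive coordinates and satisfies $|\hat z|^2+W\leq2$. Since $q$ minimizes $\Phi(\cdot,\mu)$,
\begin{align*}
\Phi(q,\mu)&\leq|y+\hat z|^2+(1+\lambda)W\\
&\leq|y|^2+2|y_-|\,|\hat z|+|\hat z|^2+(1+\lambda)W\\
&\leq|y|^2+\frac{|y_-|^2}\lambda+(1+\lambda)(|\hat z|^2+W)\leq A.
\end{align*}

Next, $\mu$ maximizes $\Phi(q,\cdot)$. For $z\in Z$, the derivative of $\Phi(q,(1-\eta)\mu+\eta\delta_z)$ at $\eta=0$ equals $|q+z|^2+\lambda|z-\bar z|^2-\Phi(q,\mu)$, and it must be nonpositive. Hence
$$|q+z|^2+\lambda|z-\bar z|^2\leq A\qquad\mbox{for all }z\in Z.$$
Writing $w=v-q$, we conclude that
\begin{align*}
|v+z|^2&=|q+z|^2+2\<w,z-\bar z\>+2\<w,q+\bar z\>+|w|^2\\
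&\leq A+2\<w,q+\bar z\>+\Big(1+\frac1\lambda\Big)|w|^2.
\end{align*}
By (\ref{sort}), the theorem holds with $p=2(q+\bar z)$.

\section{Proof of the main theorem}

Let $B$ be a $\Gamma$-invariant body of constant width $2$, and put
$$L:=\sum_{j=1}^k\log\log(3N_j).$$
Then $k\leq CL$, and $L\leq k\log\log(3n/k)$ by concavity. We shall prove that
\begin{equation}\label{main}
\V(B+tD)\geq e^{-CL}\,r(t)^n\kappa_n\qquad\mbox{for all }t\geq0.
\end{equation}

Fix $t$ and write $\theta=\theta(t)$, $r=r(t)$. Take $y$ from Theorem~\ref{point}, and then $q$ from Theorem~\ref{bal}. Let $K$ be a cube in $F$ of side $r/\sqrt n$ centered at $q^F$. Consider the polytope
$$P:=\Big\{\xi+\sum_ix_i\,d_i(q)\,\omega_i:\ \xi\in K,\ x_i\geq0,\ \sum_ix_i\leq m+1\Big\}\subset\Ch.$$
We show that $P$ is large, and that a fixed proportion of it lies very close to $B+tD$.

\medskip

By (\ref{coord}),
$$|\Gamma|\,\V(P)=\frac{(m+1)^m}{m!}\,\prod_id_i(q)\,\prod_{j=1}^k\frac{N_j!\,r}{\sqrt{N_j\,n}}.$$
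Stirling's formula gives
$$\frac{(m+1)^m}{m!}\geq\frac{e^{n-k}}{\sqrt n},\qquad N!\geq\sqrt N\Big(\frac Ne\Big)^N,\qquad\kappa_n\leq\frac1{\sqrt n}\Big(\frac{2\pi e}n\Big)^{n/2}.$$
Together with (\ref{gaps}) and (\ref{y2}), these yield
\begin{equation}\label{volP}
|\Gamma|\,\V(P)\geq e^{-Ck}\,\frac{r^n}{\sqrt n}\Big(\frac{2\pi e}n\Big)^{n/2}\geq e^{-Ck}\,r^n\kappa_n.
\end{equation}

Let $Y$ be uniformly distributed in $P$. Its coordinates $x_i$ have mean $1$, variance $m/(m+2)$ and pairwise covariance $-1/(m+2)$. Their covariance matrix is thus at most the identity. Hence $\E Y=q$ and, by (\ref{gaps}) and (\ref{y3}),
$$\E|Y-q|^2\leq\frac{kr^2}n+\sum_id_i(q)^2|\omega_i|^2\leq\frac{Cr^2L}n.$$
Take expectations in Theorem~\ref{bal} with $v=Y$. The linear term disappears. By (\ref{y1}) and (\ref{rt}), we get $\E R(Y)^2\leq\rho^2(1+CL/n)$, and so
$$\E R(Y)\leq2+t+\delta,\qquad\delta:=C\rho L/n.$$

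We now use a standard variant of Gr\"unbaum's inequality. The distribution function $H(a):=\mathbb P(R(Y)\leq a)$ is log-concave, by the convexity of $R$ and the Brunn-Minkowski inequality. The variable $H(R(Y))$ stochastically dominates a uniform variable on $[0,1]$. By Jensen's inequality,
$$\log H(\E R(Y))\geq\E\log H(R(Y))\geq-1.$$
By (\ref{far}), the body $B+(t+\delta)D$ therefore contains at least a proportion $1/e$ of $P$. This body is $\Gamma$-invariant and $P\subset\Ch$, so
$$\V(B+(t+\delta)D)\geq e^{-1}|\Gamma|\,\V(P).$$
Finally, $B+tD$ contains a ball of radius $t+1/2\geq\rho/4$, whence
$$\V(B+(t+\delta)D)\leq\Big(1+\frac{4\delta}\rho\Big)^n\V(B+tD)\leq e^{CL}\,\V(B+tD).$$
These two inequalities and (\ref{volP}) prove (\ref{main}).

\medskip

Suppose now that $B$ is invariant under a finite reflection group with $k$ irreducible summands. The group is the product of the irreducible reflection groups acting on the nontrivial summands. By their classification \cite{Hu}, an irreducible group of rank $l$ contains a reflection subgroup of type $A_{l-1}$, except for $F_4$, which contains one of type $A_2$. Here $A_0$ is the trivial group, which we also assign to each trivial summand.

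In a suitable orthonormal basis of each summand, the chosen subgroup permutes all the basis vectors, or three of the four in the case of $F_4$. The product of these subgroups is thus a group $\Gamma$ as above, with between $k$ and $2k$ blocks. Inequality (\ref{main}) with $t=0$ now gives the general lower bound of the main theorem.

The symmetry group of the regular simplex is irreducible, so it is the case $k=1$. The upper bound is contained in Theorem~\ref{up}. This proves the main theorem.

\bigskip

\noindent\textit{Proof of the corollary.} In both cases $B$ is invariant under all permutations of some orthonormal basis. By (\ref{main}) with $k=1$ and Theorem~\ref{up},
$$\V(B+tD)\geq\frac cn\,\V(M_n+tD)\qquad\mbox{for all }t\geq0.$$
Steiner's formula reads $\V(B+tD)=\sum_{j=0}^n\kappa_{n-j}V_j(B)\,t^{n-j}$. Its coefficients are positive, and they form a log-concave sequence by the Alexandrov-Fenchel inequality \cite{Sn}. Given $j$, we may therefore choose $t>0$ so that the term of index $j$ is the largest. Then
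$$(n+1)\,\kappa_{n-j}V_j(B)\,t^{n-j}\geq\V(B+tD)\geq\frac cn\,\kappa_{n-j}V_j(M_n)\,t^{n-j},$$
which is the required inequality.

\section{The volume of $M_n$ and $U_n$ (proof of Theorem~\ref{up})}\label{sup}

We first recall from \cite{ABNPR} why $M_n$ has constant width. It is convex, since the functions $|y_\pm|$ are convex. Let $u$ be a unit vector and write $(|u_+|,|u_-|)=(\cos\alpha,\sin\alpha)$ with $0\leq\alpha\leq\pi/2$. The support function of $M_n$ at $u$ is the maximum of $a\cos\alpha+b\sin\alpha$ over $a,b\geq0$ with $a^2+(b+\sqrt2)^2\leq4$. This maximum is $\sqrt2\cos\alpha$ if $\alpha\leq\pi/4$, and $2-\sqrt2\sin\alpha$ otherwise. Changing $u$ to $-u$ changes $\alpha$ to $\pi/2-\alpha$, so the width is $2$. Orthogonal projection preserves constant width, so the same holds for $U_n$.

\medskip

The map $y\mapsto(|y_+|,|y_-|)$ is $1$-Lipschitz. Hence every $y\in M_n+tD$ satisfies
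\begin{equation}\label{Mt}
|y|^2+2\sqrt2\,b+2\leq\rho^2,\qquad b:=|y_-|.
\end{equation}
Let $\Lambda$ be the set of numbers $e^{j/\sqrt n}$, $j\in\mathbb Z$, which lie in $[1/n,n]$. It has at most $C\sqrt n\log(3n)$ elements. For each $b\in[0,\rho]$ there is $\lambda\in\Lambda$ such that
\begin{equation}\label{grid}
\frac{b^2}\lambda+2\lambda-2\sqrt2\,b=\frac2\lambda\Big(\lambda-\frac b{\sqrt2}\Big)^2\leq\frac{C\rho^2}n.
\end{equation}
Indeed, if $b/\sqrt2\in[1/n,n]$, we can approximate it with relative error $C/\sqrt n$. If it is smaller than $1/n$, we take the least element of $\Lambda$. If it is larger than $n$, we take the greatest.

Associate with $\lambda$ the number $\theta=\sqrt{\lambda/(1+\lambda)}$. By (\ref{Mt}) and (\ref{grid}),
\begin{equation}\label{cover}
M_n+tD\subset\bigcup_{\lambda\in\Lambda}\Big\{G_\theta\leq\rho^2-\frac2{1-\theta^2}+\frac{C\rho^2}n\Big\}.
\end{equation}
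In each orthant, a sublevel set of $G_\theta$ coincides with an ellipsoid. Summing over the orthants gives, for $a\geq0$,
$$\V(\{G_\theta\leq a\})=\kappa_n\,a^{n/2}\Big(\frac{1+\theta}2\Big)^n.$$
The set indexed by $\lambda$ in (\ref{cover}) thus has volume at most
$$\kappa_n\Big(\varphi_t(\theta)+\frac{C\rho^2}n\Big)_+^{n/2}\leq C\,r(t)^n\kappa_n,$$
by (\ref{rt}). This proves the estimate for $M_n+tD$.

\medskip

For $t=0$ we add these volumes more carefully. Let $\lambda_0$ correspond to $\theta_0$. The function $\varphi_0$ increases up to $\theta_0$ and decreases afterwards, and its maximum is nondegenerate. Therefore
$$\varphi_0(\theta)\leq r_0^2-c\min\big\{1,(\log\lambda-\log\lambda_0)^2\big\}.$$
The factor $1/\theta$ is bounded when $|\log\lambda-\log\lambda_0|\leq1$, and it is at most $\sqrt{n+1}$ on all of $\Lambda$. So, with $j_0=\sqrt n\log\lambda_0$,
\begin{equation}\label{sum}
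\begin{split}
\sum_{\lambda\in\Lambda}\frac1\theta\Big(\varphi_0(\theta)+\frac Cn\Big)_+^{n/2}
&\leq Cr_0^n\Big(\sum_{j\in\mathbb Z}e^{-c(j-j_0)^2}+\sqrt n\,|\Lambda|\,e^{-cn}\Big)\\
&\leq Cr_0^n.
\end{split}
\end{equation}
In particular, $\I(M_n)\leq Cr_0^n$.

It remains to treat the projection $\Pi$ along $u=(1,\dots,1)/\sqrt n$. If $y$ minimizes $G_\theta$ on a line parallel to $u$, then $G_\theta(y+\tau u)\leq G_\theta(y)+\tau^2/\theta^2$. So every such line which meets $\{G_\theta\leq a\}$ meets $\{G_\theta\leq a+1/n\}$ in a segment of length at least $2\theta/\sqrt n$. By Fubini's theorem, the $(n-1)$-dimensional volume of $\Pi\{G_\theta\leq a\}$ is at most
$$\frac{\sqrt n}{2\theta}\,\V(\{G_\theta\leq a+1/n\}).$$
From (\ref{cover}) and (\ref{sum}), the volume of $U_{n-1}=\Pi M_n$ is at most $C\sqrt n\,\kappa_nr_0^n$. Since $\sqrt n\,\kappa_n\leq C\kappa_{n-1}$, the proof is complete.

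\section{A point with large gaps (proof of Theorem~\ref{point})}\label{spoint}

We use the relation, familiar in statistics, between the spacings of the quantiles of a density and its entropy. Put $\sigma^2:=\rho^2-2/(1-\theta^2)$, so that $r=(1+\theta)\sigma/2$. On the real line, let
$$g(x):=x_+^2+\theta^{-2}x_-^2,\qquad f(x):=\frac1{\sqrt{2\pi}\,r}\,e^{-g(x)/(2\sigma^2)}.$$
Then $f$ is a probability density and $\int gf=\sigma^2$. Let $T:(0,1)\to\R$ be the inverse of its distribution function. Since $T'=1/f(T)$,
\begin{equation}\label{ent}
\int_0^1\log\frac{T'(p)}r\,dp=\frac12\log(2\pi e).
\end{equation}

We also need a pointwise bound. Write $\bar p=\min(p,1-p)$. The number $rf(T(p))$ is the standard Gaussian density at a point whose tail probability $\beta$ is $p(1+\theta)/(2\theta)$ if $T(p)<0$, and $(1-p)(1+\theta)/2$ otherwise. In both cases $\bar p/2\leq\beta\leq1/2$. By the usual Gaussian tail estimate, this density is at least $c\beta\sqrt{\log(1/\beta)}$. Hence
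\begin{equation}\label{Tp}
T'(p)\leq\frac{Cr}{\bar p\,\sqrt{\log(1/\bar p)}}.
\end{equation}

In a block of size $N$, define
$$y_j:=\frac N{\sqrt n}\int_{(j-1)/N}^{j/N}T(p)\,dp,\qquad1\leq j\leq N.$$
Then $y\in\Ch$. Since $g$ is convex and positively homogeneous of degree two, this block contributes at most $N\sigma^2/n$ to $G_\theta(y)$. Summing over the blocks proves (\ref{y1}).

\medskip

Inequalities (\ref{y2}) and (\ref{y3}) are trivial for $N=1$, so let $N\geq2$. We have
$$d_i(y)=\frac1{\sqrt n}\int_0^1T'\,\tau_i\,dp,\qquad\tau_i(p):=(1-|Np-i|)_+.$$
As $N\tau_i$ is a probability density, Jensen's inequality gives
$$\sum_{i=1}^{N-1}\log\frac{N\sqrt n\,d_i(y)}r\geq N\int_0^1\Big(\sum_{i=1}^{N-1}\tau_i\Big)\log\frac{T'}r\,dp.$$
Here $\sum_{i=1}^{N-1}\tau_i=1-(1-N\bar p)_+$. By (\ref{ent}) and (\ref{Tp}), the right-hand side is at least
$$\frac N2\log(2\pi e)-2N\int_0^{1/N}(1-Np)\log\frac Cp\,dp\ \geq\ \frac N2\log(2\pi e)-\log N-C.$$
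Taking exponentials, we obtain (\ref{y2}).

Finally, put $l=\min(i,i^*)$. The support of $\tau_i$ has length $2/N$. On it we have $\tau_i\leq N\bar p/l$ and $\bar p\leq\min(1/2,2l/N)$, so that $\log(1/\bar p)\geq\frac12\log(N/l)$. By (\ref{Tp}),
$$d_i(y)\leq\frac{Cr}{\sqrt n\;l\,\sqrt{\log(N/l)}}.$$
Since $|\omega_i|^2\leq l$, it follows that
$$\sum_{i=1}^{N-1}d_i(y)^2|\omega_i|^2\leq\frac{Cr^2}n\sum_{1\leq l\leq N/2}\frac1{l\log(N/l)}\leq\frac{Cr^2}n\log\log(3N),$$
which is (\ref{y3}).

\end{document}
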